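\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lk}{lk}

\title[Linear systems of real quadratic forms]{Linear systems of real quadratic forms: the sharp constant for the total Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B(k,n)$ be the largest total Betti number of an intersection, possibly singular, of $k$ real quadrics in $\RP^n$. Lerario proved that $B(2,n)=2n$ and conjectured the leading term of $B(k,n)$ for every $k$. We establish this leading term: for $k\geq 3$ we have $B(k,n)\sim 2^{k-2}n^{k-1}/(k-1)!$ as $n\to\infty$, even if $k$ grows like $o(n^{1/3})$. The result follows from explicit upper and lower bounds, valid for all $k$ and $n$; the lower one is obtained by constructing nonsingular intersections. We also find the sharp constants for intersections on the sphere and for systems of quadratic inequalities.
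\end{abstract}
\maketitle

\section{Introduction}

Given real quadratic forms $q_1,\ldots,q_k$ in $n+1$ variables, subject to no regularity condition, consider the set
$$X=\{[x]\in\RP^n\,|\,q_1(x)=\cdots=q_k(x)=0\}.$$
Its \emph{homological complexity} $b(X)$ is the sum of its Betti numbers with $\Z_2$ coefficients. We want to know the maximum $B(k,n)$ of $b(X)$ over all choices of the forms.

For two quadrics the answer is the main theorem of Lerario's paper \cite{Le2}: $B(2,n)=2n$ for $n\geq 2$. For general $k$, Barvinok \cite{Ba} proved that $B(k,n)\leq n^{O(k)}$, and Basu and Kettner \cite{BaKe} improved the exponent. Lerario later obtained $B(3,n)\leq n(n+1)$ in \cite{Le3} and $B(k,n)\leq O(n)^{k-1}$ in \cite{LeK}. The last estimate was refined by Basu and Rizzie \cite{BaRi}. They also computed the leading term of the total Betti number of a smooth complete intersection of $k\geq3$ quadrics in $\CP^n$. It is $c_kn^{k-1}$, where
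$$c_k=\frac{2^{k-2}}{(k-1)!}.$$
In the Introduction of \cite{LeK} it is conjectured that the same constant governs the real problem:
\begin{equation}\label{eq:conj}B(k,n)=c_kn^{k-1}+O(n^{k-2}).\end{equation}
The case $k=3$ is treated there. To our knowledge the leading term of $B(k,n)$ has not been determined for any $k\geq4$. Our main result (Theorem \ref{main}) is that, for all $n\geq k\geq3$,
\begin{equation}\label{eq:main}
1-5\sqrt{\frac{k^3}{n}}\ \leq\ \frac{B(k,n)}{c_kn^{k-1}}\ \leq\ 1+\frac{2k}{n}.
\end{equation}

Our first task is to show that singularities cannot increase the leading term. For all $k\geq2$ and $n\geq1$ we prove
\begin{equation}\label{eq:upper}
B(k,n)\leq n+\frac k2+1+\sum_{\substack{0\leq j\leq k-1\\ j\equiv k-1\ (2)}}2^{j-1}\binom{n+1}{j}.
\end{equation}
We start from Agrachev's description \cite{Ag,AgLe} of $\RP^n\setminus X$ as a subset of $S^{k-1}\times\RP^n$, and we perturb it by a small definite form, as in \cite{Le2,Le3,LeK}. Those papers then project to $S^{k-1}$, where for $k\geq4$ one meets singular determinantal varieties. We stay in the product and apply Smith's inequality to the complement of one smooth hypersurface.

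\begin{ex}[Four quadrics]
In this case (\ref{eq:upper}) reads $b(X)\leq\frac23(n^3-n)+2n+4$, and by (\ref{eq:main}) the coefficient $\frac23$ cannot be lowered. For comparison, when $k=2$ the same formula gives $2n+3$, three more than the exact value.
\end{ex}

Our second task is to produce examples. The lower bound in \cite{LeK} rests on the existence of real complete intersections that attain Smith's bound. A general construction of these is attributed to Itenberg and Viro (see \cite{DeItKh}), but its published part \cite{ItVi} concerns hypersurfaces of growing degree. Maximal intersections of quadrics are studied in \cite{DeItKh,Kr,To}. We know of no published proof that they exist for all $k$ and $n$, and we do not assume it. We prove instead that for every $k\geq2$, $n\geq 1$ and every integer $r\geq4$ there is a \emph{nonsingular} $X$ with
\begin{equation}\label{eq:lower}
b(X)\geq\frac12\,(4r-12)^{k-1}\binom{\lfloor n/(2r+2)\rfloor}{k-1}.
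\end{equation}
The variables are added in blocks of $2r+2$. When a block is added, the system formed by the first $a$ quadrics keeps its old cycles and acquires many copies of the cycles of the first $a-1$. To reach the constant $c_k$, each block must create cycles both inside a given hyperplane and away from it; Lemma \ref{block} arranges this. We detect cycles by linking numbers, in the manner of \cite{ItVi} and \cite{Ar}. The idea of combining pieces that live at different scales comes from Viro's patchworking \cite{Vi}.

For fixed $k$, the upper bound in (\ref{eq:main}) has the error term predicted by (\ref{eq:conj}). The lower bound has the weaker error term $O(n^{k-3/2})$. Thus we obtain the conjectured leading term and the upper half of (\ref{eq:conj}), but not its lower half with the stated remainder.

Section 2 fixes the notation. Section 3 introduces the linking rank of a function, which Section 4 uses to prove (\ref{eq:lower}). In Section 5 we prove (\ref{eq:upper}) and (\ref{eq:main}), and we show that the sharp constant is $2c_k$ on the sphere and $c_k/2$ for $k$ inequalities in $\RP^n$. A computation on a complex variety is left to the Appendix.

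\section{Notation}

All chains, homology groups and intersection numbers are taken modulo $2$. Chains are finite, and a condition imposed on a chain is meant to hold on its support. We write $b(A)$ and $b(A,A')$ for the total Betti number of a space and of a pair. Manifolds are smooth, possibly noncompact or disconnected, and have no boundary unless we say so. We refer to \cite{Ha} for duality theorems and to \cite{BCR} for semialgebraic geometry. If $Y\to X$ is a double cover, the transfer sequence gives
\begin{equation}\label{eq:transfer}b(Y)\leq2b(X).\end{equation}

For a real vector space $V$ we denote by $S(V)$ the sphere of its rays. The sign of a quadratic or linear form is well defined on $S(V)$. When values are needed, we identify $S(V)$ with the unit sphere in the coordinates at hand. For a linear form $\ell\neq0$, the hemisphere $\{\ell>0\}$ is identified with the affine hyperplane $\{\ell=1\}$. A quadratic form on $\R^{2m}$ is \emph{split} if it has signature $(m,m)$. For $q=(q_1,\ldots,q_k)$ and $\omega\in\R^k$ we put $\omega q=\sum\omega_iq_i$.

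If $F$ and $G$ are functions on two spaces, $F\oplus G$ is the function $F(x)+G(z)$ on the product. We will use the following standard fact. If $M$ is a manifold and $P\subset\R^m\times M$ is open with convex fibers over $M$, then the projection of $P$ onto its image in $M$ is a homotopy equivalence. Indeed, a partition of unity gives a section, onto which $P$ retracts linearly.

\section{A preliminary construction}

Let $F$ be a continuous function on a manifold $T$, and put $T_\pm=\{\pm F>0\}$. Call a chain $\alpha$ in $T$ \emph{positive} if $\partial\alpha\subset T_+$, and a chain $\alpha'$ \emph{negative} if $\partial\alpha'\subset T_-$. Since $T_+$ and $T_-$ are disjoint, the intersection number
$$\lk(\alpha,\alpha')=\partial\alpha\cdot\alpha'$$
defines a bilinear pairing $H_*(T,T_+)\times H_*(T,T_-)\to\Z_2$. It is zero by convention unless $\dim\alpha+\dim\alpha'=\dim T+1$. We call its rank the \emph{linking rank} $\Lambda(F)$. Thus $\Lambda(F)\geq m$ if and only if there are $m$ positive and $m$ negative chains whose linking matrix is the identity. The linking rank depends only on the sign of $F$, and it is finite for semialgebraic data. For a submanifold $T'\subset T$ we write $\Lambda(F;T')$ for $\Lambda(F|_{T'})$, and we often replace $T'$ by the conditions defining it.

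\begin{lemma}\label{basic}
The linking rank has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda(-F)=\Lambda(F)$. If $T',T''\subset T$ are disjoint and open, then $\Lambda(F)\geq\Lambda(F;T')+\Lambda(F;T'')$, with equality if they cover $T$.
\item[(ii)] Let $F_\eta\to F$ uniformly on compact sets as $\eta\to0$, and let $m\leq\Lambda(F)$ be an integer. There is a relatively compact open set $T'\subset T$ such that $\Lambda(F_\eta;T')\geq m$ for all small $\eta$.
\item[(iii)] If $\kappa$ is a nondegenerate quadratic form on a vector space, then $\Lambda(F\oplus\kappa)\geq\Lambda(F)$.
\item[(iv)] If $0$ is a regular value of a smooth map $\phi:T\to\R^d$, then the function $F(x)+\langle p,\phi(x)\rangle$ of $(x,p)\in T\times\R^d$ has linking rank at least $\Lambda(F;\phi=0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In general position the boundary of the $1$-chain $\alpha\cap\alpha'$ is $\partial\alpha\cap\alpha'+\alpha\cap\partial\alpha'$. Hence $\partial\alpha\cdot\alpha'=\alpha\cdot\partial\alpha'$, which is the first claim. The others hold because chains with disjoint supports are not linked.

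(ii) Take $m$ positive and $m$ negative chains for $F$ with identity linking matrix, and let $T'$ contain them. Their boundaries are compact, so the chains remain positive, respectively negative, for $F_\eta$.

(iii) By diagonalization and (i) it is enough to treat $F(x)-u^2$. If $\alpha$ is positive and $\alpha'$ is negative for $F$, then $\alpha\times\{0\}$ is positive and, for large $C$, $\alpha'\times[-C,C]$ is negative. Their linking number is $\lk(\alpha,\alpha')$.

(iv) Let $Z$ be any relatively compact open subset of $\{\phi=0\}$. It has a tubular neighborhood $Z\times D$ in $T$, where $D\subset\R^d$ is a ball and $\phi$ is the second projection. For $x=(z,\eta u)$ and $p=v/\eta$ our function becomes $F(z,\eta u)+\langle v,u\rangle$. On compact subsets of $Z\times\R^d\times\R^d$ it converges to $F|_Z\oplus\langle v,u\rangle$. By (ii) and (iii) its linking rank is at least $\Lambda(F;Z)$. Finally, any finite family of chains in $\{\phi=0\}$ lies in such a $Z$.
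\end{proof}

The next lemma allows us to add the contribution of a hyperplane to that of its complement.

\begin{lemma}\label{boundary}
If $F$ is a continuous function on a manifold with boundary $T$, then
$$b(T,T_+)+b(T,T_-)\geq2\Lambda(F;\operatorname{Int}T)+\Lambda(F;\partial T).$$
\end{lemma}

\begin{proof}
We may assume that the left hand side is finite. Removing $\partial T$ does not change the groups $H_*(T,T_\pm)$. Let $\rho_\pm$ be the rank of the map
$$i_\pm:H_*(\partial T,T_\pm\cap\partial T)\to H_*(T,T_\pm).$$
A class in the image of $i_\pm$ is represented by chains in $\operatorname{Int}T$ arbitrarily close to $\partial T$. It can therefore be made disjoint from any given chain in $\operatorname{Int}T$, so it lies in the kernel of the linking pairing. This gives
$$\Lambda(F;\operatorname{Int}T)\leq b(T,T_\pm)-\rho_\pm.$$

It remains to see that $\Lambda(F;\partial T)\leq\rho_++\rho_-$. For this it suffices that the linking pairing of $\partial T$ vanish on $\ker i_+\times\ker i_-$. Let $[\alpha]\in\ker i_+$ and $[\alpha']\in\ker i_-$. Then $\partial\alpha=\partial c$ for a chain $c\subset T_+$, which we may take to be a product in a thin collar of $\partial T$. The number $\partial\alpha\cdot\alpha'$, computed in $\partial T$, equals the intersection number in $T$ of $c$ with a copy of $\alpha'$ pushed slightly inside. Since $c$ is a cycle modulo $\partial T$ and misses $T_-$, this number depends only on $i_-[\alpha']$. Hence it is zero.
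\end{proof}

\section{Intersections with large Betti numbers}

In this section $k\geq2$ and $r\geq4$ are fixed integers. We prove the following.

\begin{teo}\label{lower}
For every $n\geq1$ there is a transverse intersection $X$ of $k$ quadrics in $\RP^n$ whose double cover $Y\subset S^n$ satisfies
$$2b(X)\geq b(Y)\geq(4r-12)^{k-1}\binom{\lfloor n/(2r+2)\rfloor}{k-1}.$$
\end{teo}

By a \emph{system} on $V$ we mean quadratic forms $q_1,\ldots,q_k$ together with nonzero linear forms $\ell_1,\ldots,\ell_k$. It is \emph{regular} if, for all $a$ and $i$, zero is a regular value of $(q_1,\ldots,q_a)$ both on $V\setminus\{0\}$ and on $\ker\ell_i\setminus\{0\}$. By Sard's theorem, any system can be made regular by an arbitrarily small change of the quadratic forms.

For $1\leq a\leq k$ consider on $\R^{a-1}\times S(V)$ the function
$$F_a(\omega,x)=\omega_1q_1(x)+\cdots+\omega_{a-1}q_{a-1}(x)+q_a(x),$$
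and set
$$\theta_a=\min\{\Lambda(F_a;\ell_a\neq0),\ \Lambda(F_a;\ell_a=0)\}.$$
For a regular system we also introduce the manifold $T_a$ and the number $w_a$:
\begin{gather*}
T_a=\{x\in V\,|\,\ell_a(x)=1,\ q_1(x)=\cdots=q_{a-1}(x)=0\},\\
w_a=w_a^++w_a^-,\qquad w_a^\pm=b(T_a,T_a\cap\{\pm q_a>0\}).
\end{gather*}

\begin{lemma}\label{compare}
For a regular system we have $w_1\geq1$ and $w_a\geq2\theta_a$ for all $a$. Moreover $Y=\{q_1=\cdots=q_k=0\}\subset S(V)$ satisfies $b(Y)\geq2\theta_k$.
\end{lemma}

\begin{proof}
In suitable coordinates on the affine space $T_1$, the function $q_1$ is a nondegenerate quadratic form plus a nonzero constant. If the constant is negative, the pair $(T_1,\{q_1>0\})$ has the homology of a disk modulo its boundary, so $w_1^+=1$. If it is positive, then $w_1^-=1$.

Apply Lemma \ref{boundary} to $F_a$ on $T=\R^{a-1}\times\{x\in S(V)\,|\,\ell_a\geq0\}$. By antipodal symmetry $2\Lambda(F_a;\operatorname{Int}T)=\Lambda(F_a;\ell_a\neq0)$, so
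$$b(T,T_+)+b(T,T_-)\geq2\theta_a.$$
Identify $\operatorname{Int}T$ with $\R^{a-1}\times\mathbb A$, where $\mathbb A=\{\ell_a=1\}$. The set $\{F_a>0\}$ projects with convex fibers onto $\mathbb A\setminus C$, where $C=T_a\cap\{q_a\leq0\}$. Together with the Thom isomorphism for $T_a\subset\mathbb A$, this gives
$$b(T,T_+)=b(\mathbb A,\mathbb A\setminus C)=b(T_a,T_a\setminus C)=w_a^+.$$
Likewise $b(T,T_-)=w_a^-$.

Finally consider $F=\omega q$ on $\Sigma=S^{k-1}\times S(V)$. On the two open sets $\{\pm\omega_k>0\}$ it has the sign of a copy of $\pm F_k$, so $\Lambda(F)\geq2\theta_k$. The number $\lk(\alpha,\alpha')$ depends on $\alpha$ only through the class of $\partial\alpha$, which lies in the kernel of $H_*(\Sigma_+)\to H_*(\Sigma)$. The set $\Sigma_+$ retracts onto the graph of $q/|q|$, so its projection to $S(V)\setminus Y$ is a homotopy equivalence. Therefore
\begin{equation}\label{eq:kernel}
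\Lambda(F)\leq\dim\ker\big(H_*(S(V)\setminus Y)\to H_*(S(V))\big)\leq b(S(V),S(V)\setminus Y)=b(Y).
\end{equation}
\end{proof}

In the next two lemmas we fix a regular system and an index $a$. We abbreviate $T=T_a$, $f=q_a|_T$, $w^\pm=w_a^\pm$ and $w=w_a$. We first multiply the classes counted by $w$, using an oscillating function of two variables.

\begin{lemma}\label{bumps}
There are real polynomials $\beta,\gamma$ with $\deg\beta\leq r$, $\deg\gamma\leq2r$ and $\beta(0)=0\neq\gamma(0)$ such that the function $h(y,\tau)=\gamma(y)\tau^2+2\beta(y)\tau$ satisfies, for both signs,
$$\Lambda(f\oplus(\pm h);\ y\tau\neq0)\geq(r-3)w.$$
\end{lemma}

\begin{proof}
\emph{Step 1: chains in $T$.} We claim that there are constants $\delta,L>0$ with the following property. For every $L'>L$ there are chains $c_\mu,c'_\mu$ in $T$, $1\leq\mu\leq w^+$, with identity intersection matrix $(c_\mu\cdot c'_{\mu'})$, such that
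\begin{equation}\label{eq:chains}
f>-L\text{ on }c_\mu,\quad f>\delta\text{ on }\partial c_\mu,\quad f<-\delta\text{ on }c'_\mu,\quad f<-L'\text{ on }\partial c'_\mu.
\end{equation}
View $T$ as the interior of the compact manifold with boundary
$$\overline T=\{x\in S(V)\,|\,q_1=\cdots=q_{a-1}=0,\ \ell_a\geq0\},$$
so that $f=q_a/\ell_a^2$. By regularity $W=\overline T\cap\{q_a\leq0\}$ is a manifold with corners. Its two faces are $W_0=W\cap\{q_a=0\}$ and $W_\infty=W\cap\{\ell_a=0\}$. The intersection pairing between $H_*(W,W_0)$ and $H_*(W,W_\infty)$ is perfect by Lefschetz duality \cite[Theorem 3.43]{Ha}. Using collars, the first group is identified with $H_*(T,\{f>0\})$, and the classes of the second are represented away from $W_0$. So we can represent dual bases by chains $c_\mu\subset T$ with $f>0$ on $\partial c_\mu$, and chains $\bar c_\mu\subset\overline T\cap\{q_a<0\}$ with boundary in $\{\ell_a=0\}$.

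By compactness there are $\delta,L>0$ such that the first two conditions in (\ref{eq:chains}) hold and $q_a<-\delta\ell_a^2$ on each $\bar c_\mu$. Along $\bar c_\mu$ the function $f$ tends to $-\infty$ as $\ell_a\to0$. Given $L'$, we obtain $c'_\mu$ by subdividing $\bar c_\mu$ finely and discarding the simplices that meet $\{\ell_a=0\}$. This proves the claim. We choose $\delta$ and $L$ so that the claim also holds for $-f$, with $w^-$ in place of $w^+$.

\emph{Step 2: the polynomials.} For a large parameter $t$ put
$$\beta(y)=\sum_{i=1}^{r-1}t^{-2i^2}y^i,\qquad\gamma(y)=-\sum_{i=1}^{r}t^{-(2i-1)^2}y^{2i-1},\qquad R=\frac{\beta^2}{|\gamma|}.$$
Let $|y|=t^{2j}$, where $1\leq j\leq2r-1$ is an integer. The square of the $i$-th term of $\beta$ is $t^{j^2-(2i-j)^2}$, and the $i$-th term of $\gamma$ has absolute value $t^{j^2-(2i-1-j)^2}$. Hence, as $t\to\infty$, $R(y)$ tends to infinity if $j$ is even and to zero if $j$ is odd. Fix $t$ so that, for $1\leq j\leq2r-1$,
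\begin{equation}\label{eq:osc}
R(\pm t^{2j})>L\quad(j\text{ even}),\qquad R(\pm t^{2j})<\delta\quad(j\text{ odd}).
\end{equation}
Now add to $\gamma$ a nonzero constant, so small that (\ref{eq:osc}) is preserved and that still $y\gamma(y)<0$ for $t^2\leq|y|\leq t^{4r-2}$.

\emph{Step 3: linked chains.} Fix a sign $\sigma$ and put $h'=\sigma h$ and $I=\sigma[t^2,t^{4r-2}]$. For $y\in I$, the function $h'(y,\cdot)$ is a concave parabola that vanishes at $\tau=0$ and has maximum $R(y)$. For $1\leq i\leq r-1$ let $m_i\in\R^2$ be the maximum point on the line $y=\sigma t^{4i}$. Then $h'(m_i)>L$, so $\tau(m_i)\neq0$.

Let $J$ be the set of the $i$ with $\tau(m_i)>0$. Suppose that it is nonempty and pick $i_0\in J$. Choose $\tau_0>0$ below, and $\tau_1$ above, all the $\tau(m_i)$ with $i\in J$, in such a way that $|h'|<\delta$ on $I\times\{\tau_0\}$ and $h'<0$ on $I\times\{\tau_1\}$. For $i\in J\setminus\{i_0\}$ we define a path $\pi_i$ and a rectangle $D_i$. The path goes vertically from $m_i$ to the line $\tau=\tau_0$, then along this line, then vertically to $m_{i_0}$. The rectangle is
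$$D_i=\sigma[t^{4i-2},t^{4i+2}]\times[\tau_0,\tau_1].$$
It has $m_i$ in its interior and contains no other $m_{i'}$. By (\ref{eq:osc}),
$$h'>-\delta\text{ on }\pi_i,\qquad h'>L\text{ on }\partial\pi_i,\qquad h'<\delta\text{ on }\partial D_i.$$
Take the chains of Step 1 for some $L'>\max_IR$. By (\ref{eq:chains}), the chains $c_\mu\times\pi_i$ are positive and the chains $c'_\mu\times D_i$ are negative for $f\oplus h'$. Since $\partial c_\mu$ and $c'_{\mu'}$ are disjoint,
$$\lk(c_\mu\times\pi_i,\ c'_{\mu'}\times D_{i'})=(c_\mu\cdot c'_{\mu'})\,(\partial\pi_i\cdot D_{i'}).$$
This is $1$ if $(\mu,i)=(\mu',i')$ and $0$ otherwise. So the quadrant $\{\sigma y>0,\ \tau>0\}$ contributes at least $(|J|-1)w^+$, a bound that is trivially true for empty $J$ as well. In the same way the quadrant $\{\sigma y>0,\ \tau<0\}$ contributes at least $(r-2-|J|)w^+$. Thus
$$\Lambda(f\oplus\sigma h;\ \sigma y>0,\ \tau\neq0)\geq(r-3)w^+.$$
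Applying this to $-f$ and changing the overall sign, we get
$$\Lambda(f\oplus(-\sigma h);\ \sigma y>0,\ \tau\neq0)\geq(r-3)w^-.$$
For each of the functions $f\oplus(\pm h)$, one half-plane therefore contributes $(r-3)w^+$ and the other $(r-3)w^-$.
\end{proof}

Next we realize $h$ and $-h$ inside a single pencil of quadratic polynomials on $E=\R^{2r+2}$, the first off a hyperplane and the second on it. The expression $\sum p_i(u_i-yu_{i-1})$ used below is the singular block in Kronecker's classification of pencils.

\begin{lemma}\label{block}
There are split quadratic forms $\kappa,\kappa'$ and linear forms $\nu$ and $\lambda\neq0$ on $E$ such that the function $g(y,z)=\kappa(z)+\nu(z)+y\kappa'(z)$ satisfies
$$\Lambda(f\oplus g;\ y\neq0,\ \lambda\neq0)\geq(r-3)w,\qquad\Lambda(f\oplus g;\ y\neq0,\ \lambda=0)\geq(r-3)w.$$
Moreover the unique critical value of $\kappa+\nu$ can be taken arbitrarily close to zero.
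\end{lemma}

\begin{proof}
Let $h$ be given by Lemma \ref{bumps}. By the bounds on the degrees of $\beta$ and $\gamma$, there is a polynomial $G(u_0,\ldots,u_r)$ of degree two with
$$G(\tau,\tau y,\ldots,\tau y^r)=h(y,\tau).$$
In particular $G(\tau,0,\ldots,0)=\gamma(0)\tau^2$. Take coordinates $u_0,\ldots,u_r,p_1,\ldots,p_{r+1}$ on $E$, let $\lambda=u_0$, and for $\eps>0$ define
\begin{align*}
g_\eps={}&\sum_{i=1}^rp_i(u_i-yu_{i-1})-\eps\,y\,p_{r+1}u_r\\
&+G(u_0,\ldots,u_r)-G(p_{r+1},\eps p_r,\eps^3p_{r-1},\ldots,\eps^{2r-1}p_1).
\end{align*}
We show that $g=g_\eps$ works for all small $\eps$.

As $\eps\to0$, the function $g_\eps$ converges to
$$g_0=\sum_{i=1}^rp_i(u_i-yu_{i-1})+G(u_0,\ldots,u_r)-\gamma(0)p_{r+1}^2.$$
The equations $u_i=yu_{i-1}$ have independent differentials, and on their solution set $G(u)=h(y,u_0)$. The first inequality follows from Lemma \ref{bumps} and parts (ii)--(iv) of Lemma \ref{basic}.

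On the hyperplane $u_0=0$ we use the coordinates
$$y'=\eps^2y,\quad v_0=p_{r+1},\quad v_j=\eps^{2j-1}p_{r+1-j},\quad s_j=\eps^{1-2j}u_{r+1-j}\qquad(1\leq j\leq r).$$
Substitution gives
$$g_\eps|_{u_0=0}=\sum_{j=1}^rs_j(v_j-y'v_{j-1})-G(v_0,\ldots,v_r)+G(0,\eps^{2r-1}s_r,\ldots,\eps^3s_2,\eps s_1).$$
The last term tends to zero. The previous argument, now with $-h(y',v_0)$, yields the second inequality.

Write $g_\eps=\kappa+\nu+y\kappa'$. The form $\kappa'=-\sum_{i=1}^rp_iu_{i-1}-\eps p_{r+1}u_r$ is split. Since $G(u)-\gamma(0)u_0^2$ vanishes when $u_1=\cdots=u_r=0$, it equals $\sum_{i=1}^ru_iA_i(u)$ for some affine functions $A_i$. Hence
$$g_0|_{y=0}=\sum_{i=1}^r(p_i+A_i(u))\,u_i+\gamma(0)(u_0^2-p_{r+1}^2).$$
This polynomial has split quadratic part and critical value zero. By continuity $\kappa$ is split for small $\eps$, and the critical value of $\kappa+\nu$ tends to zero with $\eps$.
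\end{proof}

We now use the same $2r+2$ new variables for all the indices $a$ at once, at a different scale for each.

\begin{propo}\label{step}
Given a regular system on $V$, there is a regular system on $V\oplus E$ whose invariants $\theta'_a$ satisfy
$$\theta'_a\geq\theta_a+2(r-3)w_{a-1},\qquad2\leq a\leq k.$$
\end{propo}

\begin{proof}
For $a=2,\ldots,k$ apply Lemma \ref{block} to the function $q_{a-1}$ on $T_{a-1}$, and call the result $g_a,\lambda_a$. All split forms on $E$ are equivalent. So, changing coordinates successively in $g_3,\ldots,g_k$, we may assume that
$$g_a(y,z)=\kappa_{a-1}(z)+\nu_{a-1}(z)+y\kappa_a(z)$$
for a single sequence of forms $\kappa_1,\ldots,\kappa_k$. Put $\nu_k=0$ and $\lambda_1=0$. Complete the square:
$$\kappa_a(z)+\nu_a(z)=\kappa_a(z+\xi_a)+d_a,\qquad\xi_a\in E,\ d_a\in\R.$$
By the last assertion of Lemma \ref{block} and by Lemma \ref{basic}(ii), we may take each $d_a$ so small that $F_a+d_a\ell_a^2$ has linking rank at least $\theta_a$ both on $\{\ell_a\neq0\}$ and on $\{\ell_a=0\}$.

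For $\eta>0$ define a system on $V\oplus E$ by
\begin{align*}
q_a^\eta(x,z)&=q_a(x)+\eta^{-2a}\ell_a(x)\nu_a(z)+\eta^{-4a}\kappa_a(z),\\
\ell_a^\eta(x,z)&=\ell_a(x)+\eta^{1-2a}\lambda_a(z),
\end{align*}
and let $F_a^\eta$ be the corresponding functions. Fix $a\geq2$. We will examine $F_a^\eta$ in two systems of coordinates. In each of them a multiple of $\ell_a^\eta$ converges to a nonzero linear form. After a further linear change of coordinates tending to the identity, which does not affect the limits, we may assume that it equals this form. Lemma \ref{basic}(ii) then applies both to $\{\ell_a^\eta\neq0\}$ and to $\{\ell_a^\eta=0\}$. Let $\Sigma$ be either of these two submanifolds of $\R^{a-1}\times S(V\oplus E)$.

\emph{First scale.} Put $z=\eta^{2a}\zeta$. As $\eta\to0$ we have $\ell_a^\eta\to\ell_a(x)$ and $q_i^\eta\to q_i(x)$ for $i<a$. Hence
$$F_a^\eta\to F_a(\omega,x)+d_a\ell_a(x)^2+\kappa_a(\zeta+\ell_a(x)\xi_a).$$
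Identify $\{x\neq0\}\subset S(V\oplus E)$ with $S(V)\times E$. After a translation in $\zeta$, the limit is $(F_a+d_a\ell_a^2)\oplus\kappa_a$ there. By Lemma \ref{basic}(ii) and (iii), there is a constant $C$ such that for small $\eta$
\begin{equation}\label{eq:first}\Lambda(F_a^\eta;\ \Sigma\cap\{|\omega_{a-1}|<C\})\geq\theta_a.\end{equation}

\emph{Second scale.} Put $z=\eta^{2a-2}\zeta$. Now $\eta\ell_a^\eta\to\lambda_a(\zeta)$, $\eta^4q_a^\eta\to\kappa_a(\zeta)$, and $q_i^\eta\to q_i(x)$ for $i\leq a-2$. Parametrize $\{\omega_{a-1}\neq0\}$ by $\omega=\eta^{-4}y^{-1}(\omega',1)$, with $\omega'\in\R^{a-2}$ and $y\neq0$. Then
$$\eta^4y\,F_a^\eta\to F_{a-1}(\omega',x)+\kappa_{a-1}(\zeta)+\ell_{a-1}(x)\nu_{a-1}(\zeta)+y\kappa_a(\zeta).$$
The factor $\eta^4y$ has locally constant sign, so by Lemma \ref{basic}(i) it does not change linking ranks. In the chart $\ell_{a-1}(x)=1$ the limit is $F_{a-1}\oplus g_a$. Apply Lemma \ref{basic}(iv) with $\phi=(q_1,\ldots,q_{a-2})$, and then Lemma \ref{block}. We find that in this chart the limit has linking rank at least $(r-3)w_{a-1}$, both on $\{\lambda_a\neq0\}$ and on $\{\lambda_a=0\}$. The antipodal chart $\ell_{a-1}(x)=-1$ is disjoint from the first and contributes the same amount. On a relatively compact set $y$ is bounded, so $|\omega_{a-1}|>C$ there when $\eta$ is small. By Lemma \ref{basic}(ii),
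\begin{equation}\label{eq:second}\Lambda(F_a^\eta;\ \Sigma\cap\{|\omega_{a-1}|>C\})\geq2(r-3)w_{a-1}.\end{equation}

Choose $\eta$ so small that (\ref{eq:first}) and (\ref{eq:second}) hold for all $a\geq 2$ and both choices of $\Sigma$. Their sum is the required inequality. By Lemma \ref{basic}(ii) it survives a small change of the quadratic forms that makes the system regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $N=\lfloor n/(2r+2)\rfloor$ and $K=4r-12$. Start from any regular system in dimension $n+1-N(2r+2)\geq1$, and apply Proposition \ref{step} $N$ times. We claim that after $j$ steps
\begin{equation}\label{eq:theta}
2\theta_a\geq K^{a-1}\binom j{a-1}\quad(2\leq a\leq k),\qquad w_a\geq K^{a-1}\binom j{a-1}\quad(1\leq a\leq k).
\end{equation}
By Lemma \ref{compare} the first family of inequalities implies the second. The first is trivial for $j=0$, and it passes from $j$ to $j+1$ because
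$$2\theta'_a\geq2\theta_a+Kw_{a-1}\geq K^{a-1}\left[\binom j{a-1}+\binom j{a-2}\right].$$
Take $j=N$ and $a=k$, and conclude by Lemma \ref{compare} and (\ref{eq:transfer}).
\end{proof}

\section{Homological complexity}

We come to the main result.

\begin{teo}\label{main}
For all $n\geq k\geq3$,
$$\left(1-5\sqrt{k^3/n}\right)\frac{2^{k-2}n^{k-1}}{(k-1)!}\ \leq\ B(k,n)\ \leq\ \left(1+\frac{2k}n\right)\frac{2^{k-2}n^{k-1}}{(k-1)!}.$$
The lower bound already holds for the maximum over nonsingular intersections.
\end{teo}

Theorem \ref{lower} estimates the double cover directly. Together with (\ref{eq:transfer}), the proof below therefore also gives the spherical version.

\begin{coro}
The largest total Betti number of the common zero set of $k$ quadratic forms on $S^n$ satisfies the same inequalities, with $2^{k-1}$ in place of $2^{k-2}$.
\end{coro}

The upper bound will follow from a comparison with a complex variety. For $k\geq2$ let $Q\subset\CP^k$ be the quadric $\omega_1^2+\cdots+\omega_k^2=\omega_0^2$. Let $A_{k,n}$ be the complement in $Q\times\CP^n$ of a smooth hypersurface of bidegree $(1,2)$. Its topology does not depend on the hypersurface.

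\begin{lemma}\label{smith}
Every intersection $X$ of $k\geq2$ real quadrics in $\RP^n$ satisfies $2b(X)\leq b(A_{k,n})$.
\end{lemma}

\begin{proof}
The real part of $Q\times\CP^n$ is $M=S^{k-1}\times\RP^n$. For small $\eps>0$ two things hold by semialgebraicity. First, $\eps$ is a regular value of the function $\omega q(x)/|x|^2$ on $M$. Second, the inclusion of $U=\{[x]\,|\,|q(x)|>\eps|x|^2\}$ in $\RP^n\setminus X$ is a homotopy equivalence. Put
$$M_\pm=\{(\omega,[x])\in M\,|\,\pm(\omega q(x)-\eps|x|^2)>0\}.$$
The set $M_+$ projects onto $U$, and the fibers are spherical caps centered at $q/|q|$. So the projection is a homotopy equivalence.

Let $\rho$ be the rank of $H^*(\RP^n)\to H^*(U)$. Alexander--Pontryagin duality and the exact sequence of the pair give
$$b(X)=b(\RP^n,U)=n+1+b(U)-2\rho.$$
The ring $H^*(M)$ is generated by two elements as a module over $H^*(\RP^n)$, and the kernel of $H^*(\RP^n)\to H^*(U)$ annihilates $H^*(M_+)$. Hence $H^*(M)\to H^*(M_+)$ has rank at most $2\rho$. By Lefschetz duality,
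$$b(M_-)=b(M,M_+)\geq2(n+1)+b(U)-4\rho.$$
Adding $b(M_+)=b(U)$, we obtain $b(M_+)+b(M_-)\geq2b(X)$.

The form $\omega q(x)-\eps\omega_0\sum x_i^2$ has bidegree $(1,2)$ and vanishes transversally on $M$. By Bertini's theorem, an arbitrarily small real perturbation of it defines a smooth hypersurface $H\subset Q\times\CP^n$. The set $M\setminus H$ is still diffeomorphic to $M_+\sqcup M_-$, and it is the fixed set of complex conjugation on $A_{k,n}=(Q\times\CP^n)\setminus H$. Smith's inequality \cite[Chapter III]{Br} says that the total Betti number of the fixed set of an involution is at most that of the whole space. We apply it to the complement of an invariant open tubular neighborhood of $H$, and we get $b(M_+)+b(M_-)\leq b(A_{k,n})$.
\end{proof}

Lemma \ref{smith} and Proposition \ref{complex} of the Appendix prove (\ref{eq:upper}).

\begin{proof}[Proof of Theorem \ref{main}]
Put $t_j=(2n)^j/(2\cdot j!)$, so that $t_{k-1}=c_kn^{k-1}$. We have $2^{j-1}\binom{n+1}j\leq(1+1/n)t_j$. For $2\leq j\leq k-1$ we also have $t_{j-2}/t_j\leq k^2/(4n^2)\leq1/4$. Finally $n+k/2+1\leq2n$ and $t_{k-1}\geq t_2=n^2$. Hence (\ref{eq:upper}) gives
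$$\frac{B(k,n)}{t_{k-1}}\leq\frac2n+\Big(1+\frac1n\Big)\Big(1+\frac{k^2}{3n^2}\Big)\leq1+\frac3n+\frac{k^2}{2n^2}\leq1+\frac{2k}n.$$

The lower bound is trivial unless $n\geq25k^3$. In that case let $s=\lceil2\sqrt{n/k}\,\rceil$, so that $s\geq5$ and $2sk\leq n$. Theorem \ref{lower} with $r=s-1$ provides a nonsingular $X$ with
$$\frac{b(X)}{t_{k-1}}\geq\Big(1-\frac4s\Big)^{k-1}\prod_{i=1}^{k-1}\Big(1-\frac{2si}n\Big)\geq1-\frac{4k}s-\frac{sk^2}n\geq1-4\sqrt{\frac{k^3}n}-\frac{k^2}n.$$
Since $k^2/n\leq\sqrt{k^3/n}$, the theorem follows.
\end{proof}

For systems of inequalities the constant is halved.

\begin{teo}
Fix $k\geq3$, and let $B'(k,n)$ be the largest total Betti number of a set $W=\{q_1\leq0,\ldots,q_k\leq0\}\subset\RP^n$. Then
$$\tfrac12c_kn^{k-1}-O(n^{k-3/2})\leq B'(k,n)\leq\tfrac12c_kn^{k-1}+O(n^{k-2}).$$
\end{teo}

\begin{proof}
For small $\eps>0$ the inclusion of $W$ in $W_\eps=\{q_i\leq\eps|x|^2\text{ for all }i\}$ is a homotopy equivalence. Choose generic forms $q_i'$ with $q_i-\eps|x|^2\leq q'_i\leq q_i$. They define a set $W'$ with $W\subset W'\subset W_\eps$, so $b(W)\leq b(W')$. We may thus assume that the $q_i$ are generic.

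For a closed semialgebraic set $Z\subset\RP^n$ and a quadratic form $p$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:mv}b(Z\cap\{p\leq0\})+b(Z\cap\{p\geq0\})\leq b(Z)+b(Z\cap\{p=0\}).\end{equation}
We use this as in \cite{BaKe} to trade inequalities for equations. By (\ref{eq:upper}) and induction on the number of inequalities, every set defined by at most $k-1$ quadratic equations or weak inequalities has total Betti number $O(n^{k-2})$. Now let $Z=\{q_1=\cdots=q_{k-1}=0\}$ and $Z_\pm=Z\cap\{\pm q_k\geq0\}$. Turning the first $k-1$ inequalities into equations one at a time, we get $b(W)\leq b(Z_-)+O(n^{k-2})$. By Lefschetz duality $b(Z_-)=b(Z,Z_+)\leq b(Z)+b(Z_+)$. With (\ref{eq:mv}) this gives $2b(Z_-)\leq2b(Z)+B(k,n)$, and the upper bound follows from Theorem \ref{main}.

For the lower bound take the system used in the proof of Theorem \ref{main}. By (\ref{eq:theta}) it has $\theta_k\geq c_kn^{k-1}-O(n^{k-3/2})$. Chains are compact, so $\Lambda(F_k;\Delta\times S^n)\geq\theta_k$ for a large open simplex $\Delta\subset\R^{k-1}$. Define $W$ by the $k$ inequalities $F_k(v,\cdot)\leq0$, where $v$ runs through the vertices of $\Delta$, and let $\widetilde W\subset S^n$ be its double cover. The subset $\{F_k>0\}$ of $\Delta\times S^n$ projects onto $S^n\setminus\widetilde W$ with convex fibers. The argument for (\ref{eq:kernel}) gives $b(\widetilde W)\geq\theta_k$, hence $b(W)\geq\theta_k/2$.
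\end{proof}

\begin{remark}
The construction of Section 4 loses cycles in two ways. Each block produces the factor $4r-12$, where $4r+4$ would be ideal; this is a relative loss of order $1/r$. Each block also multiplies only the cycles created by earlier blocks; this is a relative loss of order $r/n$. Balancing the two is what limits the remainder to $O(n^{k-3/2})$. If maximal complete intersections of $k$ quadrics exist for all large $n$, then (\ref{eq:upper}) gives (\ref{eq:conj}) in full.
\end{remark}

\section*{Appendix: Betti numbers of the complex variety}

Here we carry out the computation needed for (\ref{eq:upper}). All sums over $j$ run through the integers $0\leq j\leq k-1$ with $j\equiv k-1$ modulo $2$.

\begin{propo}\label{complex}
Let $k\geq2$, $n\geq1$ and $e_j(n)=\sum_{i=0}^n(-1)^{n-i}\binom ij$. Then
$$\tfrac12b(A_{k,n})\leq n+\frac{k+1}2+\sum_j2^je_j(n)\leq n+\frac k2+1+\sum_j2^{j-1}\binom{n+1}j.$$
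\end{propo}

\begin{proof}
Write $P=Q\times\CP^n$, $A=A_{k,n}=P\setminus H$ and $D=\dim_\C P=n+k-1$. Let $a$ and $h$ be the hyperplane classes of the two factors, so that $[H]=a+2h$. The variety $A$ is smooth and affine, so it has no homology above degree $D$ \cite[\S7]{Mi}. Therefore
\begin{equation}\label{eq:total}
\tfrac12b(A)=\tfrac12(-1)^D\chi(A)+b_{D-1}(A)+b_{D-3}(A)+\cdots.
\end{equation}

We first bound the lower Betti numbers. Consider the exact sequence
$$H^{i-2}(H)\to H^i(P)\to H^i(A)\to H^{i-1}(H)\to H^{i+1}(P).$$
For $i\leq D-1$, the Lefschetz hyperplane theorem \cite[\S7]{Mi} identifies the two outer maps with multiplication by $[H]$ in $H^*(P)$. Modulo $2$ we have $[H]=a$. By the Gysin sequence, $b_i(A)$ is then the $i$-th Betti number of the circle bundle over $P$ with Euler class $a$. This bundle is the product of $\CP^n$ with the Stiefel manifold of orthonormal $2$-frames in $\R^{k+1}$. Its Poincar\'e polynomial modulo $2$ is
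$$(1+t^{k-1}+t^k+t^{2k-1})(1+t^2+\cdots+t^{2n}).$$
We have to count the terms whose degree is at most $n+k-2$ and has the parity of $n+k$. Exactly one of the exponents $k-1$, $k$ has this parity, and it gives at most $(n+1)/2$ terms. Exactly one of $0$, $2k-1$ has it, and it gives at most $(n+k)/2$ terms. So
\begin{equation}\label{eq:low}b_{D-1}(A)+b_{D-3}(A)+\cdots\leq n+\frac{k+1}2.\end{equation}

Next we compute the Euler characteristic. Square brackets denote coefficients of power series. By adjunction,
$$\chi(A)=\int_P\frac{c(TP)}{1+[H]}=[a^kh^n]\ \frac{2a\,(1+a)^{k+1}(1+h)^{n+1}}{(1+2a)(1+a+2h)}.$$
Regard this coefficient as a residue and substitute $a=s/(1-s)$, $h=u/(1-u)$. We obtain
$$\chi(A)=[s^{k-1}u^n]\ \frac2{(1-s^2)(1-u)(1+u-2su)}.$$
Changing the signs of $s$ and $u$ and expanding in $s$, we find
$$\tfrac12(-1)^D\chi(A)=\sum_j2^j\,[u^n]\frac{u^j}{(1+u)(1-u)^{j+1}}=\sum_j2^je_j(n).$$
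With (\ref{eq:total}) and (\ref{eq:low}) this proves the first inequality.

For the second, note that $e_j(n)+e_j(n+1)=\binom{n+1}j$. If $j\geq1$, the difference $e_j(n+1)-e_j(n)$ is a coefficient of $u^j(1-u^2)^{-1}(1-u)^{1-j}$, hence is nonnegative. So $e_j(n)\leq\frac12\binom{n+1}j$ for $j\geq1$. The term $e_0(n)\leq1$, when present, accounts for the remaining $\frac12$.
\end{proof}

\end{document}
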